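\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Exa}[equation]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Tot}{Tot}
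\DeclareMathOperator{\im}{im}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ig}{\mathrm{Ig}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\unit}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Loco}[1]{\Loc_{\otimes}\langle #1\rangle}
\newcommand{\thickt}[1]{\mathrm{thick}_{\otimes}\langle #1\rangle}

\begin{document}

\title{Quillen stratification for higher groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18F99, 55N22, 55P42, 55P91}

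\begin{abstract}
We extend the stratification theorem of Barthel, Castellana, Heard, Naumann, and Pol for Lubin--Tate theory $E$ from finite groups to higher groups. Let $X$ be a $\pi$-finite space, or any space built from such by pushouts and retracts. We prove that local systems of perfect $E$-modules on $X$ have Balmer spectrum $\Spec E^0(X)$, and that this spectrum stratifies their Ind-completion. For an arbitrary space the identification with $\Spec E^0(X)$ fails, but a colimit over abelian $p$-groups still classifies the localizing ideals of a natural category of representations.

For $\pi$-finite $X$ we also allow arbitrary $K(n)$-local commutative coefficients, and reduce both the spectrum and the localizing ideals to abelian $p$-groups. Using the recent solution of Chai's conjecture, we obtain an explicit finite classification over the $K(n)$-local sphere.
\end{abstract}

\maketitle
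\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quillen \cite{Qui71} showed that the mod $p$ cohomology variety of a finite group $G$ is assembled from those of its elementary abelian subgroups. Benson, Iyengar, and Krause \cite{BIK11a} showed that this variety controls all modular representations of $G$. The counterparts at finite chromatic height are due to Barthel, Castellana, Heard, Naumann, and Pol \cite[Theorem D]{BCHNP}. For a Lubin--Tate theory $E$ of height $n$, they prove that modules over the Borel $G$-spectrum $\underline E$ are stratified by
\begin{equation}\tag{$\ast$}\label{eq:source}
\Spec E^0(BG)=\bigsqcup_{(A)}\Spec(\pi_0\Phi^A\underline E)\big/\big(N_G(A)/C_G(A)\big).
\end{equation}
Here $A$ runs through the conjugacy classes of abelian $p$-subgroups of rank at most $n$.

At finite height, the spaces $BG$ belong to a larger family. By the ambidexterity theorem of Hopkins and Lurie \cite{HL13}, induction and coinduction agree $K(n)$-locally along all maps of \emph{$\pi$-finite} spaces. These are the spaces with finitely many components and finitely many non-zero homotopy groups, all finite. The connected ones classify finite higher groups. The methods of \cite{BCHNP} do not apply to them. The space $K(\Z/p,2)$, for instance, has no non-trivial connected coverings, and restriction along a map $BA\to K(\Z/p,2)$ is not \'etale in general. We show that the conclusions hold nevertheless.

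\begin{Thm*}[Informal version]
The $E$-linear representations of a finite higher group are stratified by the spectrum of its $E$-cohomology. For any $K(n)$-local commutative coefficients, their tensor-triangular geometry is glued from that of ordinary abelian $p$-groups.
\end{Thm*}

\subsection*{Main results}
For a space $X$, put
\[
\cK(X)=\Fun(X,\Perf(E)),\qquad \cT(X)=\Ind\cK(X).
\]
Call $X$ \emph{$\pi$-finitely dominated} if it lies in the smallest class of spaces that contains the $\pi$-finite ones and is closed under homotopy pushouts and retracts. This class contains the Borel construction of every finite proper $\Gamma$-CW complex, for any discrete group $\Gamma$. In particular it contains the classifying spaces of arithmetic groups and of hyperbolic groups \cite{Luc05}.

\begin{thmx}\label{thm:A}
Let $X$ be $\pi$-finitely dominated. Let $\cK\subseteq\cK(X)$ be a thick subcategory which contains the unit and is closed under tensor products and duals. Then $E^0(X)$ is a finite $E^0$-algebra and $\Ind\cK$ is cohomologically stratified. In particular, the comparison map is a homeomorphism
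\[
\Spc(\cK)\xrightarrow{\ \cong\ }\Spec E^0(X),
\]
the telescope conjecture holds in $\Ind\cK$, and support gives a bijection
\[
\{\text{localizing $\otimes$-ideals of }\Ind\cK\}\xrightarrow{\ \sim\ }\{\text{subsets of }\Spec E^0(X)\}.
\]
\end{thmx}

For $X=BG$, the thick subcategory generated by the permutation modules is $\Perf_G(\underline E)$ by \cite[Corollary 6.21]{MNN17}. This case is the stratification theorem of \cite{BCHNP}. The subcategory generated by the unit gives the stratification of $\Mod(E^X)$.

To describe the spectrum, we replace subgroups by maps. Let $\cA(X)$ be the $\infty$-category of maps $BA\to X$, where $A$ is a finite abelian $p$-group of rank at most $n$. Put $A_{h,k}=(\Z/p^k)^h$ and
\[
\cQ(X)=\colim_{(BA\to X)\in\cA(X)}\Spec E^0(BA),\qquad
L_h(X)=\colim_k\,[BA_{h,k},X].
\]
The brackets denote unbased homotopy classes, and $\GL_h(\Z_p)$ acts on $L_h(X)$ by precomposition. Let $\Ig_{h,k}$ be the part of $\Spec(\pi_0\Phi^{A_{h,k}}\underline E)$ lying over the locus of height exactly $n-h$ in $\Spec E^0$.

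\begin{thmx}\label{thm:B}
Let $X$ be $\pi$-finite. Then $\cQ(X)\to\Spec E^0(X)$ is a homeomorphism. For $k$ large, there is a finite decomposition into irreducible locally closed subsets
\[
\Spec E^0(X)=\bigsqcup_{h=0}^{n}\ \bigsqcup_{[\gamma]\in L_h(X)/\GL_h(\Z_p)}\cV^+_\gamma,
\qquad \cV^+_\gamma\cong\Ig_{h,k}/W(\gamma),
\]
where $W(\gamma)\subseteq\GL_h(\Z/p^k)$ is the stabilizer of $\gamma$.
\end{thmx}

For $X=BG$ this is \eqref{eq:source}, subdivided by height.

Theorem~\ref{thm:A} does not hold for all spaces. It fails for a metabelian group $\Gamma$ with $E^0(B\Gamma)=E^0$, see Example~\ref{exa:counter}. However, no hypothesis on $X$ is needed if one uses $\cQ(X)$ in place of the Zariski spectrum, together with the category
\[
\Rep(X)=\lim_{Y\to X,\ Y\text{ $\pi$-finite}}\cT(Y).
\]
Its dualizable objects form $\cK(X)$, and it equals $\cT(X)$ when $X$ is $\pi$-finite.

\begin{thmx}\label{thm:C}
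For every space $X$, support gives a bijection between the localizing $\otimes$-ideals of $\Rep(X)$ and the subsets of $\cQ(X)$.
\end{thmx}

We next vary the coefficients, in the spirit of \cite[Theorem A]{BCHNP}. Let $R$ be a commutative algebra in $\Fun(X,\Sp_{K(n)})$, that is, a $K(n)$-local commutative ring spectrum with an action of the higher group. For a space $Y$ over $X$, let $\cK(Y;R)$ be the category of dualizable $R$-modules in $\Fun(Y,\Sp_{K(n)})$, and put $\cT(Y;R)=\Ind\cK(Y;R)$.

\begin{thmx}\label{thm:D}
Let $X$ be $\pi$-finite and let $R$ be as above.
\begin{enumerate}
\item[(a)] The map $\colim_{\cA(X)}\Spc\cK(BA;R)\to\Spc\cK(X;R)$ is a homeomorphism.
\item[(b)] Pullback is a bijection from the localizing $\otimes$-ideals of $\cT(X;R)$ to the compatible families of localizing $\otimes$-ideals of the categories $\cT(BA;R)$, indexed by $\cA(X)$.
\item[(c)] If each of these $\cT(BA;R)$ is stratified with Noetherian spectrum, then so is $\cT(X;R)$.
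\end{enumerate}
\end{thmx}

The initial choice of coefficients is the $K(n)$-local sphere $S$. Here the answer is finite.

\begin{thmx}\label{thm:E}
For every $\pi$-finite space $X$, the category $\cT(X;S)$ is stratified, and the set underlying $\Spc\cK(X;S)$ is $\bigsqcup_{h=0}^nL_h(X)/\GL_h(\Z_p)$.
\end{thmx}

Theorem~\ref{thm:E} uses the proof of Chai's conjecture in the recent preprint \cite{Ope26}. No other result of this paper depends on that work.

All of these theorems rest on the following one.

\begin{thmx}\label{thm:F}
For every $\pi$-finite space $X$ there are finitely many $f_i\colon BA_i\to X$ in $\cA(X)$ such that the objects $f_{i*}\unit$ generate $\cK(X)$ as a thick $\otimes$-ideal.
\end{thmx}

For $X=BG$ this is the nilpotence theorem of Mathew, Naumann, and Noel \cite{MNN19}, whose proof uses the flag variety of a faithful unitary representation. We instead lift points of the Balmer spectrum through a Postnikov tower. The main step is to show that a $k$-invariant which vanishes at a point of $\Spec E^0(BA)$ is killed by a map $BA'\to BA$ whose image contains that point. We deduce this by comparing the Ravenel--Wilson calculation at two different heights (Lemma~\ref{lem:exterior}).

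We do not determine the specialization order in Theorem~\ref{thm:E}, and we do not treat $T(n)$-local coefficients.

\subsection*{Relation to previous work}
The closest predecessor is \cite{BCHNP}. Barthel, Heard, Sanders, and Zou \cite{BHSZ} have since proved general descent theorems for stratification, and applied them to compact Lie groups with inflated coefficients. Castellana and G\'omez \cite{CG26} stratify modules over the ordinary cochains of groups with a finite classifying space for proper actions. Theorem~\ref{thm:A} contains a finite height analogue of their result. Our descent arguments follow the pattern of these papers and of \cite{BIK11a}. The coequalizer behind Theorem~\ref{thm:D}(a) is a version of Balmer's \cite{Bal16} without separability. We treat abelian groups by embedding them in a torus, an idea that Mathew \cite{Mat15} used for stable module categories.

For finite groups, the decomposition of $\Spec E^0(BG)$ by height is due to Greenlees and Strickland \cite{GS99}. The description of geometric points in Proposition~\ref{prop:points} is not new. It follows from Lurie's character theory for $\pi$-finite spaces \cite{Lur19}, which extends \cite{HKR00,Sta13}; see also \cite{BM24}. Theorem~\ref{thm:F} is related to the tempered ambidexterity theorem of \cite{Lur19}, and can presumably be derived from it as well. Our proofs do not use tempered cohomology. Finally, for $X$ a point, the spectrum in Theorem~\ref{thm:E} is the subject of the Hovey--Strickland conjecture. This was reduced to Chai's conjecture in \cite{BHN22} and is proved in \cite{Ope26}.

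\subsection*{Outline of the document}
Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:abelian} treats abelian groups. Theorem~\ref{thm:F} is proved in Section~\ref{sec:covers}, Theorems~\ref{thm:A}--\ref{thm:C} in Section~\ref{sec:quillen}, and Theorems~\ref{thm:D} and~\ref{thm:E} in Section~\ref{sec:coefficients}.

\subsection*{Notations and conventions}
We fix a prime $p$ and a Lubin--Tate theory $E$ of height $n\ge1$ over a perfect field of characteristic $p$. We write $E_0=\pi_0E=E^0$, and $\G$ for the universal $p$-divisible group over $\Spec E_0$. For $0\le t\le n$, the prime ideal $I_t=(p,u_1,\dots,u_{t-1})$ cuts out the locus of height at least $t$; here $I_0=0$. We let $U_h\subseteq\Spec E_0$ be the locally closed locus of height exactly $n-h$. Commutative algebras are $\mathbb E_\infty$-algebras, and limits and colimits of spaces and categories are homotopical. We write $\Hom$ for mapping spectra in a stable category and $\Hom^*$ for their homotopy groups.

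\section{Tensor-triangular preliminaries}\label{sec:prelim}

This section fixes the facts about stratification and ambidexterity that we use, and introduces covers.

\subsection{Stratification}

\begin{Rec}
A \emph{geometric functor} $f^*\colon\cT\to\cT'$ is a colimit-preserving tt-functor between rigidly-compactly generated categories. Its right adjoint $f_*$ preserves colimits and satisfies the projection formula \cite{BDS16}. Hence
\begin{equation}\label{eq:push}
f_*\Loco{f^*\cE}\subseteq\Loco{\cE}
\end{equation}
for every class of objects $\cE$. Following \cite{BHSZ}, we call $f^*$ \emph{weakly descendable} if $\unit\in\Loco{f_*\unit}$. Since $f_*f^*N\simeq f_*\unit\otimes N$, we then have
\begin{equation}\label{eq:descend}
f^*N\in\Loco{f^*\cE}\ \Longrightarrow\ N\in\Loco{\cE}.
\end{equation}
In particular, $f^*$ is then conservative, and the \emph{pullback} $\cL\mapsto\Loco{f^*\cL}$ is injective on localizing ideals.
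\end{Rec}

\begin{Rec}\label{rec:strat}
Let $\cT$ be rigidly-compactly generated and $E$-linear. Assume that $\Lambda=\End^0(\unit)$ is Noetherian, and that $\Hom^i(\unit,C)$ is a finite $\Lambda$-module for all $i$ and all compact $C$. By periodicity we identify $\Spec\Lambda$ with the homogeneous spectrum of $\End^*(\unit)$.

For $\fq\in\Spec\Lambda$, let $\Gamma_\fq\unit$ be the stable Koszul complex on generators of $\fq$, localized at $\fq$. It is non-zero. It generates the localizing ideal $\Gamma_\fq\cT$ of those $M$ for which all $\Hom^*(C,M)$, with $C$ compact, are $\fq$-local and $\fq$-power torsion. The set $\Supp M=\{\fq\mid\Gamma_\fq\unit\otimes M\ne0\}$ is empty only if $M=0$. See \cite{BIK08}.

The category $\cT$ is \emph{cohomologically stratified} if each $\Gamma_\fq\cT$ is a minimal non-zero localizing ideal. In that case
\[
\Loco{M}=\Loco{\Gamma_\fq\unit\mid\fq\in\Supp M},
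\]
and localizing ideals correspond to subsets of $\Spec\Lambda$. Moreover, Balmer's natural comparison map $\rho\colon\Spc(\cT^c)\to\Spec\Lambda$ is a homeomorphism identifying $\Supp$ with the Balmer--Favi support, and the telescope conjecture holds. See \cite{BIK11b,BHS23} and the summary in \cite[\S2.2]{BCHNP}. An example is the category of modules over an even periodic commutative ring spectrum with regular Noetherian $\pi_0$ \cite{DS16}.

Let $f^*\colon\cT\to\cT'$ be a geometric functor between two categories satisfying the finiteness assumptions above, and let $\varphi$ be the induced map of Zariski spectra. The Koszul description gives $\Supp f^*\Gamma_\fq\unit=\varphi^{-1}(\fq)$. So if $\cT$ is cohomologically stratified, then
\begin{equation}\label{eq:AS}
\Supp f^*M=\varphi^{-1}(\Supp M)\qquad\text{for all }M\in\cT.
\end{equation}
\end{Rec}

\subsection{Ambidexterity and covers}
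In this subsection $X$ is $\pi$-finite, $R$ is a commutative algebra in $\Fun(X,\Sp_{K(n)})$, and all spaces are $\pi$-finite spaces over $X$. Dualizable $K(n)$-local $E$-modules are perfect \cite[Proposition 10.11]{Mat16}, so $\cK(Y;E)=\cK(Y)$.

\begin{Rec}\label{rec:ambi}
For a map $f\colon Y\to Z$, the left and right Kan extensions $f_!$ and $f_*$ of $K(n)$-local $R$-modules are naturally equivalent. Both satisfy base change and the projection formula \cite{HL13,CSY22}.

They also preserve dualizable objects. This can be checked on stalks, so let $Z$ be a point. For $M$ dualizable we have
\[
\underline{\hom}(f_!M,N)\simeq f_*(M^\vee\otimes f^*N)\simeq f_*(M^\vee)\otimes N,
\]
so $f_!M$ is dualizable. Thus $f^*\colon\cK(Z;R)\to\cK(Y;R)$ has both adjoints. The adjunctions, base change, and the projection formulas extend to Ind-completions.
\end{Rec}

Write $\cV(Y)=\Spc\cK(Y;R)$, and $\varphi_f\colon\cV(Y)\to\cV(Z)$ for the induced map. The next proof is Balmer's argument for \cite[Theorem 1.7]{Bal18}.

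\begin{Lem}\label{lem:image}
Let $f\colon Y\to Z$ be a map.
\begin{enumerate}
\item[(a)] For $M\in\cK(Y;R)$ we have $\varphi_f(\supp M)=\supp f_*(M\otimes M^\vee)$. In particular, $\im\varphi_f=\supp f_*\unit$.
\item[(b)] Given $Z'\to Z$, a point of $\cV(Z')$ lifts to $\cV(Y\times_ZZ')$ if and only if its image in $\cV(Z)$ lifts to $\cV(Y)$.
\end{enumerate}
\end{Lem}

\begin{proof}
The ring $B=M\otimes M^\vee$ has the same support as $M$. It is a module over $f^*f_*B$, hence a retract of $f^*f_*B\otimes B$. This gives $\subseteq$ in (a).

Conversely, let $P$ be a prime with $f_*B\notin P$. We claim that $\thickt{f^*P}$ does not meet the multiplicative class $\{B^{\otimes j}\otimes f^*C\mid j\ge0,\ C\notin P\}$. Otherwise $B\otimes f^*C\in\thickt{f^*P}$ for some $C\notin P$, because $B$ is a retract of its positive powers. The projection formula then gives $f_*B\otimes C\in P$, a contradiction. By \cite[Lemma 2.2]{Bal05}, some prime contains the ideal and avoids the class. It lies in $\supp B$ and maps to $P$.

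Part (b) follows from (a) and base change for $f_*\unit$.
\end{proof}

\begin{Def}
A map $f\colon Y\to Z$ is an \emph{$R$-cover} if $\varphi_f$ is surjective. By Lemma~\ref{lem:image}(a) and the classification of thick ideals, this means that $\unit\in\thickt{f_*\unit}$. A \emph{cover} is an $E$-cover. A cover is \emph{abelian} if $Y$ is a finite disjoint union of objects of $\cA(Z)$.
\end{Def}

By Lemma~\ref{lem:image}(b), $R$-covers are stable under base change. Until Section~\ref{sec:coefficients} we take $R=E$.

\section{Stratification for abelian groups}\label{sec:abelian}

Here we stratify $\cT(BA)$ for a finite abelian $p$-group $A$, following the method of \cite{Mat15}, and describe the points of its spectrum.

\begin{Lem}\label{lem:torus}
For a torus $T$, the unit generates $\cK(BT)$ as a thick subcategory. Hence $\cT(BT)\simeq\Mod(E^{BT})$ is cohomologically stratified.
\end{Lem}

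\begin{proof}
We have $\pi_*E^{BT}=E_*[\![x_1,\dots,x_r]\!]$, where the $x_i$ are the Euler classes of the coordinate line bundles. The base point $e\colon *\to BT$ is the fiber product of their circle bundles. By the Thom isomorphism, $e_*\unit$ is therefore the Koszul object $\unit/(x_1,\dots,x_r)$, up to a shift. For $M\in\cK(BT)$ and $N=\Hom(\unit,M)$, it follows that $N/(x_1,\dots,x_r)$ is a shift of the stalk $e^*M$. In particular, $\Hom(\unit,-)$ is conservative on $\cK(BT)$.

The module $N$ is complete for $(x_1,\dots,x_r)$, since it is a limit over the finite skeleta of $BT$, on which the $x_i$ are nilpotent. Put $N_i=N/(x_1,\dots,x_i)$. Then $\pi_*(N_{i-1})/x_i$ embeds in $\pi_*N_i$. Descending induction and Nakayama's lemma for derived complete modules show that $\pi_*N$ is finitely generated. By regularity, $N$ is perfect over $E^{BT}$. So the counit $\unit\otimes_{E^{BT}}N\to M$ is a map in $\cK(BT)$. It is inverted by $\Hom(\unit,-)$ and is thus an equivalence. The last claim follows from Morita theory and \cite{DS16}.
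\end{proof}

\begin{Prop}\label{prop:abelian}
For every finite abelian $p$-group $A$, the category $\cT(BA)$ is cohomologically stratified.
\end{Prop}

\begin{proof}
The finiteness assumptions hold by Recollection~\ref{rec:ambi}. Embed $A$ in a torus $T$, and let $j\colon BA\to BT$ be the induced map. It is an infinite loop map whose fiber $F=T/A$ is a connected finite complex. Hence $BA\times_{BT}BA\simeq BA\times F$, with the two maps to $BA$ given by projection and by translation. By base change, the endofunctor $j^*j_*$ of $\cK(BA)$ is a limit over $F$ of translation functors, each equivalent to the identity. So it lies in the thick subcategory of exact endofunctors generated by the identity. The same holds after Ind-completion, and therefore
\[
j^*j_*N\in\Loc\langle N\rangle\qquad\text{for all }N\in\cT(BA).
\]

Let $0\ne M\in\Gamma_\fq\cT(BA)$. Choose a compact $C$ such that $N=C^\vee\otimes M$ satisfies $\Hom(\unit,N)\ne0$. Let $\fr\subseteq E^0(BT)$ be the preimage of $\fq$. Then $j_*N$ is a non-zero object of $\Gamma_\fr\Mod(E^{BT})$, so $\Gamma_\fr\unit\in\Loc\langle j_*N\rangle$ by Lemma~\ref{lem:torus}. Since $E^0(BT)\to E^0(BA)$ is surjective, we obtain
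\[
\Gamma_\fq\unit\simeq j^*\Gamma_\fr\unit\in\Loc\langle j^*j_*N\rangle\subseteq\Loco{M}.\qedhere
\]
\end{proof}

From now on we identify $\cV(BA)$ with $\Spec E^0(BA)$.

\begin{Not}\label{not:points}
A \emph{geometric point} is a ring map $s\colon E_0\to\kappa$ to an algebraically closed field. For a space $X$, let $X(s)$ be the set of $E_0$-algebra maps $E^0(X)\to\kappa$. By \cite[Proposition 5.12]{HKR00}, we have $BA(s)=\Hom(A^*,\G(\kappa))$ naturally in $A$, where $A^*$ is the Pontryagin dual.

Suppose that $s$ lies over $U_h$. Then we can choose an isomorphism $\beta\colon(\Q_p/\Z_p)^h\to\G(\kappa)$. Its restriction to the $p^k$-torsion is a point $\beta_k\in BA_{h,k}(s)$, and these points are compatible as $k$ varies. We get a natural map
\[
\ev_\beta\colon L_h(X)\to X(s),\qquad\gamma\mapsto\gamma(\beta_k).
\]
For $X=BA$ we have $L_h(BA)=\Hom(\Z_p^h,A)$, and $\ev_\beta$ is bijective by Pontryagin duality.
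\end{Not}

\section{Abelian covers of \texorpdfstring{$\pi$}{pi}-finite spaces}\label{sec:covers}

The goal of this section is Theorem~\ref{thm:F}, which says that every $\pi$-finite space has an abelian cover.

\subsection{Eilenberg--MacLane spaces}
Write $K_m=K(\Z/p,m)$ for $m\ge1$.

\begin{Rec}\label{rec:RW}
For every $t\ge1$, the algebra $K(t)_*K_m$ is concentrated in even degrees and has dimension $p^{\binom tm}$. It is generated by the image of the cup product map $K_1^{m}\to K_m$. In particular, $K_{t+1}$ is $K(t)$-acyclic. This is due to Ravenel and Wilson \cite{RW80}; see \cite[Appendix]{JW85} or \cite[\S2]{HL13} for $p=2$.

Correspondingly, $E^*(K_m)$ is even and free of rank $p^{\binom nm}$ \cite[\S3.4]{HL13}, and the K\"unneth formula holds for products of these spaces. Thus $W_m=\Spec E^0(K_m)$ is a finite flat commutative group scheme over $E_0$, with $W_1=\G[p]$. For each $E_0$-algebra $B$, the cup product makes
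\[
W_*(B)=\F_p\oplus\bigoplus_{m\ge1}W_m(B)
\]
a graded-commutative ring. For $x\in X(s)$ and $\alpha\in H^m(X;\F_p)$, the element $\alpha(x)\in W_m(\kappa)$ is additive and multiplicative in $\alpha$.

Let $V=(\Z/p)^{mN}$, with coordinate classes $a_{ji}\in H^1(BV;\F_p)$, and let
\[
\sigma_m\colon BV\to K_m\quad\text{classify}\quad\sum_{j=1}^Na_{j1}\cdots a_{jm}.
\]
By the statement on generation, we can fix $N$ so large that $\sigma_m$ is surjective on $K(n)$-homology. Then $\sigma_m^*\colon E^0(K_m)\to E^0(BV)$ is a map of finite free $E_0$-modules which is injective modulo the maximal ideal. Hence it is \emph{split injective}.
\end{Rec}

\begin{Lem}\label{lem:sigma}
The map $\sigma_m$ is a cover.
\end{Lem}

\begin{proof}
Let $q\colon K_m\to *$. Ambidexterity gives equivalences
\[
\Hom(M,\unit)\simeq\Hom_E(q_!M,E)\simeq\Hom_E(q_*M,E),
\]
natural in $M\in\cK(K_m)$. So restriction along $\unit\to\sigma_{m*}\unit$ is the $E$-linear dual of the split injection $E^{K_m}\to E^{BV}$. It is therefore surjective on $\pi_0$, and $\unit$ is a retract of $\sigma_{m*}\unit$.
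\end{proof}

\begin{Lem}\label{lem:exterior}
For all $s$ and $\beta$ as in Notation~\ref{not:points}, the homomorphism $\ev_\beta\colon L_h(K_m)\to W_m(\kappa)$ is injective.
\end{Lem}

\begin{proof}
Inflation kills the polynomial generators of $H^*(BA_{h,k};\F_p)$ in degree two. Hence $\colim_kH^*(BA_{h,k};\F_p)$ is an exterior algebra on classes $a_1,\dots,a_h$ of degree one, also for $p=2$. The maps $\ev_\beta$ form a ring homomorphism from this algebra to $W_*(\kappa)$, bijective in degree one. We may assume $h\ge1$. If the kernel is non-zero, it contains $a_1\cdots a_h$. So suppose, for a contradiction, that every product of $h$ elements of $W_1(\kappa)$ vanishes.

Put $t=n-h$. Over $\kappa$, the group scheme $W_1$ is the product of the constant group $W_1(\kappa)$ and its identity component $W_1^\circ$, of order $p^t$. We claim that the multiplication
\[
(W_1^\circ)^{t+1}\to W_{t+1}\otimes\kappa
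\]
is zero. This is clear for $t=0$. For $t\ge1$, let $E'=L_{K(t)}E$. It is even periodic with $E'_0=E_0[u_t^{-1}]^\wedge_{I_t}$, so $s$ extends to $E_0'$. By Weierstrass preparation, $E'^0(K_1)=E_0'[\![x]\!]/[p](x)$ is free on $1,x,\dots,x^{p^t-1}$. Hence the map
\[
E^0(K_1^{t+1})\otimes_{E_0}\kappa\to E'^0(K_1^{t+1})\otimes_{E_0'}\kappa
\]
is restriction to $(W_1^\circ)^{t+1}$. Since $K_{t+1}$ is $K(t)$-acyclic, the augmentation ideal of $E^0(K_{t+1})$ maps to zero in $E'^0(K_{t+1})$, and so in $E'^0(K_1^{t+1})$. This proves the claim.

Now let $B$ be a local $\kappa$-algebra, so that $W_1(B)=W_1^\circ(B)\oplus W_1(\kappa)$. Expand a product of $n$ elements of $W_1(B)$. Each term has at least $t+1$ factors from the first summand or at least $h$ factors from the second, so each term vanishes. Thus $W_1^n\to W_n$ is zero over $\kappa$, and so is the map $W_1^{nN}\to W_n$ induced by $\sigma_n$. But $\sigma_n^*\otimes\kappa$ is injective and $W_n$ has order $p$. This is the desired contradiction.
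\end{proof}

\subsection{The covering theorem}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Call a point of $\cV(X)$ \emph{abelian} if it lifts along some map $BA\to X$, with $A$ a finite abelian $p$-group. By Notation~\ref{not:points} we may then take $A=A_{h,k}$ with $h\le n$. By Lemma~\ref{lem:image}(a), the images of the spaces $\cV(BA)$ are open in the constructible topology of $\cV(X)$, which is compact. So it suffices to prove that every point $P\in\cV(X)$ is abelian.

We may assume $X$ connected, and we induct on $\prod_i|\pi_iX|$. The contractible case is trivial. Suppose that $\pi_1X$ is not a $p$-group, and let $f\colon X'\to X$ be the covering space for a Sylow $p$-subgroup. On stalks, the composite $\unit\to f_*\unit\simeq f_!\unit\to\unit$ is multiplication by the degree of $f$. So it is invertible, $f$ is a cover, and induction applies.

Suppose now that $\pi_1X$ is a $p$-group. Let $\pi_mX$ be the top non-trivial homotopy group. We can choose a subgroup $M\subseteq\pi_mX$ of one of two kinds:
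\begin{enumerate}
\item[(i)] $M=\pi_mX$ has order prime to $p$, and $m\ge2$;
\item[(ii)] $M\cong\Z/p$ is fixed pointwise by $\pi_1X$.
\end{enumerate}
Killing $M$ and truncating gives a fibration $X\to X''$ with fiber $K(M,m)$, which is principal in case (ii). By induction, the image of $P$ in $\cV(X'')$ lifts along some map $BA\to X''$. By Lemma~\ref{lem:image}(b), $P$ lifts to a point $P'\in\cV(Z)$, where $Z=X\times_{X''}BA$. It is enough to show that $P'$ is abelian.

In case (i), the map $Z\to BA$ has a section $g$, because $H^{m+1}(A;M)=0$. The fiber $K(M,m-1)$ of $g$ is connected and $K(n)$-acyclic. So $g_*\unit\simeq\unit$, and $g$ is a cover.

In case (ii), $Z$ is the fiber of a map $\alpha\colon BA\to K_{m+1}$. Let $\fq\in\Spec E^0(BA)$ be the image of $P'$. Choose a point $x\in BA(s)$ with kernel $\fq$, and write $x=\ev_\beta(\gamma)$ with $\gamma\colon BA_{h,k}\to BA$. The augmentation ideal of $E^0(K_{m+1})$ maps to zero in $E^0(Z)$. By naturality of $\rho$, the prime $\fq$ is contracted from $E^0(Z)$, so it contains the image of this ideal. This says that
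\[
\ev_\beta(\alpha\gamma)=\alpha(x)=0\quad\text{in }W_{m+1}(\kappa).
\]
By Lemma~\ref{lem:exterior}, the map $\alpha\gamma$ is null after increasing $k$. Hence
\[
Z\times_{BA}BA_{h,k}\simeq BA_{h,k}\times K_m.
\]
Since $\fq$ lifts along $\gamma$, the point $P'$ lifts to this space by Lemma~\ref{lem:image}(b). By Lemma~\ref{lem:sigma} and base change, it lifts further to $BA_{h,k}\times BV$. So $P'$ is abelian.
\end{proof}

\section{Strong Quillen stratification for Lubin--Tate theory}\label{sec:quillen}

We now descend Proposition~\ref{prop:abelian} along abelian covers and prove Theorems~\ref{thm:A}--\ref{thm:C}.

\subsection{Cohomological stratification}
Call a space $X$ \emph{$E$-finite} if $\Hom(\unit,M)$ is a perfect $E$-module for all $M\in\cK(X)$. Then $E^0(X)$ is finite over $E_0$, and Recollection~\ref{rec:strat} applies to $\cT(X)$. The class of $E$-finite spaces is closed under pushouts and retracts, and it contains the $\pi$-finite spaces by Recollection~\ref{rec:ambi}.

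\begin{Lem}\label{lem:descent}
Let $d_0,d_1\colon Y'\to Y$ and $f\colon Y\to X$ be maps of $E$-finite spaces with $fd_0\simeq fd_1$. Assume that
\begin{enumerate}
\item[(i)] $f^*\colon\cT(X)\to\cT(Y)$ is weakly descendable;
\item[(ii)] $Y'(s)\rightrightarrows Y(s)\to X(s)$ is a coequalizer for every geometric point $s$.
\end{enumerate}
Then $\Spec E^0(Y')\rightrightarrows\Spec E^0(Y)\to\Spec E^0(X)$ is a coequalizer of topological spaces. If $\cT(Y)$ is cohomologically stratified, then so is $\cT(X)$.
\end{Lem}

\begin{proof}
A prime $\fq$ of $E^0(X)$ is the kernel of some $x\in X(s)$. As $E^0(Y)$ is finite over $E^0(X)$, the primes over $\fq$ are exactly the kernels of the lifts of $x$ to $Y(s)$. By (ii), they form a single class for the equivalence relation generated by $d_0$ and $d_1$. A finite map of spectra is closed, so the first claim follows.

Let $0\ne M\in\Gamma_\fq\cT(X)$. By (i), $\Supp f^*M$ is a non-empty subset of the fiber over $\fq$. By \eqref{eq:AS}, its preimages under $d_0$ and $d_1$ agree. So it is the whole fiber, and $f^*\Gamma_\fq\unit\in\Loco{f^*M}$. Now \eqref{eq:descend} gives $\Gamma_\fq\unit\in\Loco{M}$.
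\end{proof}

We check condition (ii) by means of idempotents. Let $E^s$ be the flat commutative $E$-algebra whose $\pi_0$ is the strict henselization of $E_0$ at $s$. It exists as a filtered colimit of \'etale $E$-algebras \cite[\S7.5]{Lur17}. If $X$ is $E$-finite, then $\pi_0(E^s\otimes_EE^X)$ is finite over a strictly henselian ring. It is therefore a product of local rings indexed by $X(s)$, and there is a natural bijection
\begin{equation}\label{eq:idem}
\{\text{idempotents of }\pi_0(E^s\otimes_EE^X)\}\cong\{0,1\}^{X(s)}.
\end{equation}
On commutative ring spectra, the functor of idempotents preserves limits, because it is corepresented by the product of two copies of the sphere.

\begin{Lem}\label{lem:cech}
Let $f\colon Y\to X$ and $Y'\to Y\times_XY$ be covers of $\pi$-finite spaces. Then conditions \textup{(i)} and \textup{(ii)} of Lemma~\ref{lem:descent} hold.
\end{Lem}

\begin{proof}
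Condition (i) is immediate. Put $B=f_*\unit$ and $\Psi=E^s\otimes_E\Hom(\unit,-)$. Consider the objects $M\in\cK(X)$ for which
\[
\Psi(M)\to\Tot\Psi(M\otimes B^{\otimes\bullet+1})
\]
is an equivalence. They form a thick subcategory. It contains every $B\otimes N$, for which the diagram splits, so it contains $\unit$. By base change and the projection formula, $B^{\otimes i}$ is the pushforward of the unit from the $i$-fold fiber product of $Y$ over $X$. Taking idempotents and using \eqref{eq:idem}, we find that
\[
(Y\times_XY)(s)\rightrightarrows Y(s)\to X(s)
\]
is a coequalizer. In particular, every cover is surjective on $s$-points. So we may replace $Y\times_XY$ by $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Call $X$ \emph{good} if it is $E$-finite and $\cT(X)$ is cohomologically stratified. Finite disjoint unions of good spaces are good. By Theorem~\ref{thm:F}, Proposition~\ref{prop:abelian}, and Lemmas~\ref{lem:descent} and~\ref{lem:cech}, every $\pi$-finite space is good.

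Let $X=X_1\sqcup_{X_0}X_2$ be a pushout of good spaces, with structure maps $i_j\colon X_j\to X$. We apply Lemma~\ref{lem:descent} to $X_0\rightrightarrows X_1\sqcup X_2\to X$. Testing on compact objects shows that
\[
\unit\simeq i_{1*}\unit\times_{i_{0*}\unit}i_{2*}\unit\quad\text{in }\cT(X).
\]
As $i_{0*}\unit$ is a module over $i_{1*}\unit$, this gives (i). The ring $E^s\otimes_EE^X$ is the pullback of the rings $E^s\otimes_EE^{X_j}$, so \eqref{eq:idem} gives (ii). Hence $X$ is good.

Let $r\colon Y\to X$ have a section $i$, with $Y$ good. Take $f=r$, $Y'=Y$, $d_0=\mathrm{id}$, and $d_1=ir$. Then $\unit$ is a retract of $r_*\unit$, and the diagram in (ii) is a split coequalizer. So $X$ is good.

Thus every $\pi$-finitely dominated space is good. Finally, the inclusion $\iota^*\colon\Ind\cK\to\cT(X)$ is a fully faithful geometric functor. So $\iota_*\unit\simeq\unit$ and $\iota^*\Gamma_\fq\unit\simeq\Gamma_\fq\unit$. By \eqref{eq:descend}, minimality passes from $\Gamma_\fq\cT(X)$ to $\Gamma_\fq\Ind\cK$.
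\end{proof}

\subsection{The decomposition result}

\begin{Prop}\label{prop:points}
For $\pi$-finite $X$, the map $\ev_\beta\colon L_h(X)\to X(s)$ is bijective.
\end{Prop}

\begin{proof}
Choose abelian covers $Y\to X$ and $Y'\to Y\times_XY$. The map $\ev_\beta$ is bijective for $Y$ and for $Y'$. By Lemma~\ref{lem:cech}, it is therefore surjective for $X$, and $L_h(Y)\to L_h(X)$ factors through the coequalizer $X(s)$. So $\ev_\beta$ is injective on the image of $L_h(Y)$. Any two elements of $L_h(X)$ lie in this image once we add their representatives to $Y$ as new components.
\end{proof}

The space $\Spec(\pi_0\Phi^A\underline E)$ is the complement in $\Spec E^0(BA)$ of the images of the proper subgroups \cite[\S6.2]{BCHNP}. Thus the geometric points of $\Ig_{h,k}$ are the injective homomorphisms $A_{h,k}^*\to\G(\kappa)$ with $s$ over $U_h$. Over a given $s$, these are the points $g\beta_k$ with $g\in\GL_h(\Z/p^k)$. We always take $k\ge1$.

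\begin{Lem}\label{lem:igusa}
The space $\Ig_{h,k}$ is irreducible, and it is closed in the part of $\Spec E^0(BA_{h,k})$ over $U_h$.
\end{Lem}

\begin{proof}
Put $t=n-h$. Over $U_h$, the Weierstrass polynomial of $[p^k](x)$ has the form $x^{p^{kt}}w(x)$ with $w(0)$ invertible. So the zero section has open image in $\G[p^k]|_{U_h}$. The locus where a given element of $A_{h,k}^*$ maps to zero is therefore open over $U_h$, which proves closedness.

By Drinfel'd \cite[Proposition 4.3]{Dri74}, the ring $D$ of level structures $(\Z/p^k)^n\to\G$ is regular local, and the coordinates $x_1,\dots,x_n$ of the images of the basis vectors are regular parameters. Over $\kappa$, a level structure is the same as a surjection onto $\G[p^k](\kappa)$. In the irreducible scheme $\Spec D/(x_{h+1},\dots,x_n)$, consider the open subset where the level structure is injective on the first $h$ summands. It maps onto $\Ig_{h,k}$, which is therefore irreducible.
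\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Choose abelian covers $Y\to X$ and $Y'\to Y\times_XY$. By Lemmas~\ref{lem:descent} and~\ref{lem:cech}, the composite
\[
\Spec E^0(Y)\to\cQ(X)\to\Spec E^0(X)
\]
is a quotient map, and the identifications it makes come from morphisms in $\cA(X)$. So the second map is injective on the image of the first. Any two points of $\cQ(X)$ lie in this image after enlarging $Y$. Hence the second map is a bijective quotient map, that is, a homeomorphism.

By Proposition~\ref{prop:points}, the sets $L_h(X)$ with $h\le n$ are finite. Choose $k$ such that all their elements are represented on $BA_{h,k}$. The action of $\End(\Z_p^h)$ on $L_h(X)$ then factors through $\End(A_{h,k})$. Let $\cV_\gamma^+$ be the image of $\Ig_{h,k}$ under $\gamma$. It consists of the kernels of the points $\ev_\beta(\gamma)$, for all $s$ over $U_h$ and all $\beta$. So it depends only on the orbit of $\gamma$, and these sets cover $\Spec E^0(X)$.

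Suppose that $\gamma(\fr)=\gamma'(\fr')$ with $\fr,\fr'\in\Ig_{h,k}$. Choose geometric points with kernels $\fr$ and $\fr'$ that have the same image in $X(s)$. We can write them as $\beta_k$ and $g\beta_k$. Then $\ev_\beta(\gamma)=\ev_\beta(\gamma'g)$, so $\gamma=\gamma'g$ by Proposition~\ref{prop:points}, and $\fr'=g\fr$. Thus different orbits give disjoint sets, and the fibers of $\Ig_{h,k}\to\cV_\gamma^+$ are the $W(\gamma)$-orbits.

By Lemma~\ref{lem:igusa} and finiteness, $\gamma$ is a closed map from $\Ig_{h,k}$ to the part of $\Spec E^0(X)$ over $U_h$. Hence $\cV_\gamma^+$ is closed in that part, irreducible, and homeomorphic to $\Ig_{h,k}/W(\gamma)$.
\end{proof}

\begin{Exa}
For $X=K(\Z/p,2)$, the set $L_h(X)$ consists of the alternating forms on $\F_p^h$. Its orbits are determined by the rank. So there are $\lfloor h/2\rfloor+1$ strata over $U_h$, although $X$ is simply connected.
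\end{Exa}

\subsection{Arbitrary spaces}

\begin{Exa}\label{exa:counter}
Let $\Gamma=\Z/p^\infty\rtimes\Z$, where the generator acts by $a=1+p$. Then $B\Gamma$ is a mapping torus over $B\Z/p^\infty$, and $E^*(B\Z/p^\infty)=E^*[\![x]\!]$. So $E^0(B\Gamma)$ is the ring of power series invariant under $x\mapsto[a](x)$. Comparing the lowest terms of positive degree gives $E^0(B\Gamma)=E_0$.

Since $[a](x)/x$ is a unit, the cone of $x\colon\unit\to\unit$ is equivalent to its pullback along $a$. It therefore extends to an object of $\cK(B\Gamma)$. The restriction of this object to $B\Z/p$ has support $V(x)$. Over the generic point of $\Spec E_0$, the space $\Spec E^0(B\Z/p)$ has a point in $V(x)$ and a point outside it. Their images in $\Spc\cK(B\Gamma)$ are distinct, and $\rho$ sends both to the zero ideal. So $\rho$ is not injective.
\end{Exa}

Every space $X$ is the colimit of the $\pi$-finite spaces over it. Dualizability in a limit is checked componentwise, so the dualizable objects of $\Rep(X)$ form $\lim\cK(Y)=\cK(X)$, as stated in the introduction.

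\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B}, a subset of $\cQ(X)$ is the same as a family of subsets of the spaces $\Spec E^0(Y)$, for $f\colon Y\to X$ with $Y$ $\pi$-finite, that is compatible with preimages. By \eqref{eq:AS}, the sets $\Supp f^*M$ form such a family for each $M\in\Rep(X)$. This defines $\Supp M\subseteq\cQ(X)$.

By Recollection~\ref{rec:ambi}, the transition functors of the limit have left adjoints satisfying the projection formula. So they preserve limits and internal homs, and these are computed componentwise in $\Rep(X)$. Consequently each $f^*\colon\Rep(X)\to\cT(Y)$ has a left adjoint $f_!$ with $f_!(C\otimes f^*M)\simeq f_!C\otimes M$. The functors $f^*$ are jointly conservative, so the objects $f_!C$ with $C\in\cK(Y)$ generate $\Rep(X)$. Therefore
\[
\Loco{M}=\Loc\langle f_!(C\otimes f^*M)\mid f\colon Y\to X,\ C\in\cK(Y)\rangle.
\]
Let $\cL$ be a localizing ideal with $\Supp M\subseteq\Supp\cL$. By Theorem~\ref{thm:A}, $f^*M\in\Loco{f^*\cL}$ for all $f$. Since $f_!$ maps this ideal into $\cL$, we get $M\in\cL$. Thus localizing ideals are determined by their supports.

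It remains to realize each point $v\in\cQ(X)$ as a support. Let $\fp\in\Spec E_0$ be its image. The fiber of $\Spec E^0(Y)$ over $\fp$ is finite and discrete. So the category of $\fp$-local, $\fp$-power torsion objects in $\cT(Y)$ is the product of the $\Gamma_\fq\cT(Y)$ with $\fq$ over $\fp$ \cite[\S7]{BIK08}. Group the factors into two, according to whether $\fq$ maps to $v$ or not. The transition functors respect this decomposition, so it passes to the limit. The first component of $\Gamma_\fp\unit\in\Rep(X)$ has support $\{v\}$.
\end{proof}

\section{Other coefficients}\label{sec:coefficients}

In this final section we prove Theorems~\ref{thm:D} and~\ref{thm:E}. Throughout, $X$ is $\pi$-finite, and $E$ is the Lubin--Tate theory of the Honda formal group over $\F_{p^n}$.

\begin{Rec}\label{rec:HR}
A commutative algebra $B$ satisfies $\unit\in\thickt{B}$ if and only if the fiber $J\to\unit$ of its unit map is $\otimes$-nilpotent \cite[Proposition 3.27]{Mat16}. By the Hopkins--Ravenel theorem, this holds for $E$ in $\Sp_{K(n)}$ \cite[Proposition 10.10]{Mat16}.
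\end{Rec}

\subsection{Arbitrary \texorpdfstring{$K(n)$}{K(n)}-local coefficients}

\begin{Lem}\label{lem:Rcover}
Every cover $f\colon Y\to Z$ of $\pi$-finite spaces over $X$ is an $R$-cover.
\end{Lem}

\begin{proof}
Work in $\Fun(Z,\Sp_{K(n)})$ and put $B=f_*\unit$. Since $f_*E\simeq E\otimes B$ and $f$ is a cover, $E\in\thickt{B}$. By Recollection~\ref{rec:HR}, $\unit\in\thickt{B}$, so the fiber of $\unit\to B$ is $\otimes$-nilpotent. The same then holds for the fiber of $R\to R\otimes B\simeq f_*R$ in $\cK(Z;R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $f\colon Y\to X$ be an abelian cover. We use Lemma~\ref{lem:Rcover} throughout, and $\cV$ now refers to the coefficients $R$.

(a) Let $p_1,p_2\colon Y\times_XY\to Y$ be the projections. For $V=\supp M\subseteq\cV(Y)$, Lemma~\ref{lem:image}(a) and base change show that $\varphi_f(V)$ is closed and that
\begin{equation}\label{eq:saturate}
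\varphi_f^{-1}\varphi_f(V)=\varphi_{p_2}\varphi_{p_1}^{-1}(V).
\end{equation}
Every closed subset is a filtered intersection of supports. Taking images under spectral maps commutes with such intersections, by compactness of the constructible topology. So $\varphi_f$ is closed, and \eqref{eq:saturate} holds for every closed $V$.

A fiber of $\varphi_f$ is a non-empty spectral space, so it contains a point $Q$ which is closed in the fiber. Apply \eqref{eq:saturate} to the closure of $Q$ in $\cV(Y)$. It shows that each point of the fiber has the form $\varphi_{p_2}(w)$ with $\varphi_{p_1}(w)=Q$. Hence, for an abelian cover $Y'\to Y\times_XY$, the diagram
\[
\cV(Y')\rightrightarrows\cV(Y)\to\cV(X)
\]
is a coequalizer of topological spaces. The colimit formula follows as in the first paragraph of the proof of Theorem~\ref{thm:B}.

(b) Injectivity follows from \eqref{eq:descend}. Given a compatible family, let $\cL_Y\subseteq\cT(Y;R)$ be the ideal it determines, and put $\cL=\Loco{f_*\cL_Y}$. Let $g\colon Z\to X$ be an object of $\cA(X)$, with ideal $\cL_Z$. We must show that $\Loco{g^*\cL}=\cL_Z$. Let $p_1,p_2$ now be the projections of $Y\times_XZ$. Then
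\[
\Loco{p_1^*\cL_Y}=\Loco{p_2^*\cL_Z},
\]
because both sides have the same pullback to an abelian cover. For $M\in\cL_Y$, \eqref{eq:push} gives $g^*f_*M\simeq p_{2*}p_1^*M\in\cL_Z$. This proves one inclusion.

For the other, let $\mathcal U\subseteq\cT(Y\times_XZ;R)$ be the localizing subcategory generated by the objects $p_1^*C\otimes p_2^*D$ with $C,D$ compact. Its inclusion is a geometric functor. So its right adjoint $r$ preserves colimits, is the identity on $\mathcal U$, and satisfies $r(p_1^*M\otimes T)\simeq p_1^*M\otimes rT$. Let $N\in\cL_Z$. Applying $r$ to the relation $p_2^*N\in\Loco{p_1^*\cL_Y}$ yields
\[
p_2^*N\in\Loc\langle p_1^*M\otimes p_2^*D\mid M\in\cL_Y,\ D\in\cK(Z;R)\rangle.
\]
Now apply $p_{2*}$, which sends these generators to $g^*f_*M\otimes D$. We obtain $p_{2*}\unit\otimes N\in\Loco{g^*\cL}$. Since $p_2$ is an $R$-cover, $N\in\Loco{g^*\cL}$.

(c) The space $\cV(X)$ is Noetherian, being a continuous image of $\cV(Y)$. Consider the map that sends a subset of $\cV(X)$ to the ideal generated by the Balmer--Favi idempotents $\Gamma_P\unit$ of its points. The object $g^*\Gamma_P\unit$ has support $\varphi_g^{-1}(P)$ by \cite[Theorem 6.3]{BF11}. So (a) and (b) identify this map with the limit of the corresponding maps for the objects of $\cA(X)$. These are bijective by assumption.
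\end{proof}

\subsection{The \texorpdfstring{$K(n)$}{K(n)}-local sphere}
Let $u^*\colon\cT(X;S)\to\cT(X)$ be extension of scalars to $E$.

\begin{Lem}\label{lem:udesc}
The functor $u^*$ is weakly descendable.
\end{Lem}

\begin{proof}
Write the fiber $J'$ of $\unit\to u_*\unit$ as a filtered colimit of compact objects $C_\lambda$. By adjunction, each composite $C_\lambda\to\unit\to E$ is null in $\Fun(X,\Sp_{K(n)})$. By Recollection~\ref{rec:HR}, there is an $N$, independent of $\lambda$, such that $C_\lambda^{\otimes N}\to\unit$ is null.

For compact $C$, the spectrum $\Hom(C,\unit)$ is dualizable in $\Sp_{K(n)}$. Its homotopy groups are thus naturally profinite: they are the limits of the finite homotopy groups of its reductions modulo generalized Moore spectra of type $n$ \cite[\S\S7--8]{HS99}. Cofiltered systems of profinite abelian groups have no higher limits, so
\[
\pi_0\Hom(J'^{\otimes N},\unit)=\lim_\lambda\pi_0\Hom(C_\lambda^{\otimes N},\unit).
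\]
Hence $J'^{\otimes N}\to\unit$ is null, and $\unit\in\thickt{u_*\unit}$.
\end{proof}

Let $\mathbb S_n$ be the Morava stabilizer group. The following was conjectured by Chai.

\begin{Thm}[\cite{Ope26}]\label{thm:chai}
The prime ideals of $E_0$ that are invariant under an open subgroup of $\mathbb S_n$ are $I_0,\dots,I_n$.
\end{Thm}

The stabilizer of an ideal of $E_0$ is closed. So the theorem applies to every prime with a finite $\mathbb S_n$-orbit.

\begin{Lem}\label{lem:union}
For every $M\in\cT(X;S)$, the set $\Supp u^*M$ is a union of strata $\cV_\gamma^+$.
\end{Lem}

\begin{proof}
Fix a stratum $V=\cV_\gamma^+$ over $U_h$, and put $t=n-h$. Call an $E^0(X)$-module \emph{admissible} if it is finitely generated, is killed by a power of $I_t$, and is equipped with a semilinear action of $\mathbb S_n$. We first prove two facts about an admissible module $N$.

\emph{If the support of $N$ meets $V$, it contains $V$.} Take an irreducible component of the support that meets $V$. Its generic point $\eta$ has a finite orbit. By Theorem~\ref{thm:chai}, $\eta$ lies over some $I_{t'}$ with $t'\ge t$, and $t'=t$ because the component meets $V$. The strata over $U_h$ are disjoint and closed in the part over $U_h$, so $\eta\in V$. As $V$ is irreducible and $E^0(X)$ is finite over $E_0$, the point $\eta$ is the generic point of $V$. This proves the first fact.

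Now let $\fq\in V$ lie over $\fp\in U_h$. Choose a sequence $y$ in $\fp$ which is a regular system of parameters of $(E_0/I_t)_\fp$.

\emph{The sequence $y$ is regular on $N_\fq$.} Here we allow $N_\fq=0$. Filtering by powers of $I_t$, we may assume $I_tN=0$. The non-free locus of $N$ over $E_0/I_t$ is closed and invariant, and it misses the generic point. By Theorem~\ref{thm:chai} it misses $U_h$. So $N_\fp$ is free over $(E_0/I_t)_\fp$, which proves the second fact.

Suppose that $\Supp u^*M$ contains a point $\fq_0\in V$. We show that it contains $\fq$. Replace $M$ by its tensor product with a finite spectrum of type $t$. This intersects the support with the preimage of $V(I_t)$. The localization $(u^*M)_{\fq_0}$ is non-zero, and it lies in the localizing subcategory generated by $u^*\cK(X;S)$. So there is a $C\in\cK(X;S)$ such that
\[
H=\Hom^0(u^*C,u^*M)\oplus\Hom^1(u^*C,u^*M)
\]
satisfies $H_{\fq_0}\ne0$. The group $\mathbb S_n$ acts on $\Hom^*(u^*C,u^*C')$ through $E$, naturally in the compact object $C'$. Hence $H$ is a filtered union of admissible submodules. One of them, $N$, has $N_{\fq_0}\ne0$, and so $N_\fq\ne0$ by the first fact.

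By the second fact, $y$ is regular on $H_\fq$ and on $(H/N)_\fq$. Thus $N_\fq/y$ embeds in $H_\fq/y$, which is therefore non-zero by Nakayama's lemma. By regularity, $H_\fq/y$ is the module of maps from $u^*C$ to the Koszul object $(u^*M)_\fq/y$, so this object is non-zero. Its support consists of primes of $\Supp u^*M$ that are contained in $\fq$ and contain $(I_t,y)$. Such a prime lies over $\fp$ and hence equals $\fq$. So $\fq\in\Supp u^*M$.
\end{proof}

\begin{Lem}\label{lem:separate}
For any two distinct strata, there is a $C\in\cK(X;S)$ such that $\Supp u^*C$ contains exactly one of them.
\end{Lem}

\begin{proof}
Finite spectra separate strata with different $h$. So let $\gamma,\gamma'\in L_h(X)$, with $k$ as in the proof of Theorem~\ref{thm:B}. The support of $u^*\gamma_*\unit$ is the image of $\Spec E^0(BA_{h,k})$ under $\gamma$, so it contains $\cV_\gamma^+$. By Proposition~\ref{prop:points}, it contains $\cV_{\gamma'}^+$ only if $\gamma'=\gamma a$ for some $a\in\End(A_{h,k})$. Thus, if neither $\gamma_*\unit$ nor $\gamma'_*\unit$ separates the two strata, then $\gamma'=\gamma a$ and $\gamma=\gamma'b$ for some $a,b$.

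Choose $j\ge1$ such that $e=(ab)^j$ and $e'=(ba)^j$ are idempotent. Then $\gamma e=\gamma$ and $\gamma'e'=\gamma'$, and $a$ maps $\im e'$ isomorphically onto $\im e$. The kernels of $e$ and $e'$ are free $\Z/p^k$-modules of the same rank. So there is an automorphism $g$ with $eg=ae'$. Then $\gamma g=\gamma eg=\gamma ae'=\gamma'$, and the two strata coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Let $\varphi\colon\Spec E^0(X)\to\Spc\cK(X;S)$ be induced by $u^*$. By Lemma~\ref{lem:udesc}, $u^*$ is conservative, so $\varphi$ is surjective \cite[\S2.3]{BCHNP}. We have $\varphi(\fq)=\{C\mid\fq\notin\Supp u^*C\}$. By Lemmas~\ref{lem:union} and~\ref{lem:separate}, the fibers of $\varphi$ are exactly the strata of Theorem~\ref{thm:B}. This identifies the spectrum as a set. It is finite and hence Noetherian.

Let $P\in\Spc\cK(X;S)$ and $0\ne M\in\Gamma_P\cT(X;S)$. Then $\Supp u^*M$ is a non-empty subset of $\Supp u^*\Gamma_P\unit=\varphi^{-1}(P)$. By Lemma~\ref{lem:union}, the two sets are equal. Theorem~\ref{thm:A} gives $u^*\Gamma_P\unit\in\Loco{u^*M}$, and \eqref{eq:descend} gives $\Gamma_P\unit\in\Loco{M}$. So each $\Gamma_P\cT(X;S)$ is minimal, and $\cT(X;S)$ is stratified by \cite[Theorems 3.21 and 4.1]{BHS23}.
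\end{proof}

\end{document}
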